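# Golden-rule bounds on subdiffusion in disordered chains with sparse interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck, Huveneers and Olla proved that a disordered chain whose interactions are present with probability $p$ is subdiffusive if $\lambda\xi<1/9$. Here $\lambda=-\log(1-p)$ and $\xi$ is an averaged localization length. We replace $\lambda\xi$ by $\alpha=\lambda/\chi\le\lambda\xi$, where $\chi$ is the minimal Lyapunov exponent. We prove subdiffusion for $\alpha<1/3$ in the classical chain and for $\alpha<2/3$ in the quantum chain. In the quantum chain the current variance is at most $t^{4\alpha/(\alpha+2)+o(1)}$, which agrees with the Griffiths prediction to leading order in $p$. The main tool is a non-perturbative golden-rule bound for an Anderson insulator between two arbitrary number-conserving reservoirs.

## 1. Models and results

Let $(\omega_x)_{x\ge1}$ be i.i.d. with a bounded, compactly supported density. Independently, let $(\zeta_x)_{x\ge1}$ be i.i.d. in $\{0,1\}$ with $\mathbb P(\zeta_x=1)=p\in(0,1)$. Put $\lambda=-\log(1-p)$. We consider the two chains of [1] on $\{1,\dots,L\}$.

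**Fermion chain.** With $n_x=c_x^*c_x$, $J>0$ and $g\in\mathbb R$,
$$H=\sum_{x<L}\big[J(c_x^*c_{x+1}+c_{x+1}^*c_x)+g\zeta_xn_xn_{x+1}\big]+\sum_x\omega_xn_x .$$
The state $\langle\cdot\rangle$ has density matrix $\rho\propto e^{-\mu N}$, where $N=\sum_x n_x$ and $\mu\in\mathbb R$. The conserved density is $e_x=n_x$. We write $\|X\|_2=\langle X^*X\rangle^{1/2}$.

**Oscillator chain.** Here $H=\sum_xe_x$, with $q_{L+1}=q_L$ and
$$e_x=\tfrac12p_x^2+\tfrac12\omega_x^2q_x^2+\tfrac14g\zeta_xq_x^4+\tfrac12g_0(q_{x+1}-q_x)^2 .$$
We assume $g\ge0$, $g_0>0$ and $|\omega_x|\ge\omega_->0$. The state $\langle\cdot\rangle$ is the Gibbs measure at any positive temperature.

In both cases $\mathcal L$ is the generator of the dynamics and $j_x=-\mathcal L(e_1+\dots+e_x)$ is the current. Set
$$\mathcal C(t)=\limsup_{L\to\infty}\frac1L\Big\langle\Big(\int_0^t\sum_xj_x(s)\,ds\Big)^2\Big\rangle .$$
Transport is *subdiffusive* if $\mathcal C(t)/t\to0$.

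Without interactions, both chains reduce to the Anderson operator
$$(h\psi)(x)=\psi(x+1)+\psi(x-1)+v_x\psi(x),$$
with $v_x=\omega_x/J$ for fermions and $v_x=-2-\omega_x^2/g_0$ for oscillators. By Kunz and Souillard [2], there are $C,\xi<\infty$ such that the normalized eigenvectors of $h$ on any finite interval satisfy
$$\mathbb E\sum_k|\psi_k(x)\psi_k(y)|\le Ce^{-|x-y|/\xi}.\tag{1.1}$$

### Previous results

De Roeck, Huveneers and Olla [1] proved for both chains that, if $\lambda\xi<1/9$, then almost surely
$$\mathcal C(t)=O\big((\log t)^5\,t^{4\lambda\xi/(\lambda\xi+1/3)}\big).$$
To our knowledge this is still the best bound on $\mathcal C(t)$ for these chains.

Related work concerns other quantities or regimes.

- Nachtergaele and Reschke [3] bound transmission times under sparse perturbations from below, in operator norm, by a power of the distance. As $p\to0$ the power grows like $1/(2\lambda\xi)$, with $\xi$ their localization length. See also [4].
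- De Roeck, Giacomin, Huveneers and Prośniak [5] prove, without sparseness, that the heat current through a strongly disordered spin chain decays faster than $1/L$. Their theorem does not cover weak or moderate disorder, or classical chains.
- The oscillator chain with $p=1$ is treated in [6], for times up to any inverse power of a small anharmonicity.

### New results

Let $\chi(E)$ be the Lyapunov exponent of $h$, and put
$$\chi=\inf_{E\in\mathbb R}\chi(E),\qquad\alpha=\lambda/\chi .$$
We check in Section 3 that $\chi\ge1/\xi$, so that $\alpha\le\lambda\xi$.

**Theorem 1.** For all values of the parameters, almost surely,
$$\limsup_{t\to\infty}\frac{\log\mathcal C(t)}{\log t}\le\begin{cases}\dfrac{4\alpha}{\alpha+2}&\text{for the fermion chain,}\\[3mm]\dfrac{4\alpha}{\alpha+1}&\text{for the oscillator chain.}\end{cases}$$

| | Subdiffusive for | Exponent as $p\to0$ |
|---|---|---|
| [1], both chains | $p<1-e^{-1/(9\xi)}$ | $12\,p\,\xi$ |
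| Theorem 1, oscillators | $p<1-e^{-\chi/3}$ | $4\,p/\chi$ |
| Theorem 1, fermions | $p<1-e^{-2\chi/3}$ | $2\,p/\chi$ |

The method also bounds operator spreading, in a weaker norm than [3].

**Theorem 2.** Consider the fermion chain and fix $\gamma<1/\alpha$. Let $\Lambda\subset[1,L]$ be an interval of $\ell$ sites. With probability tending to $1$ as $\ell\to\infty$, uniformly in $L$ and $\Lambda$,
$$\|[X(t),Y]\|_2\le t\,\ell^{-\gamma}\|X\|\,\|Y\|$$
for all $t\ge0$ and all $X,Y$ that commute with $N$ and are supported to the left and to the right of $\Lambda$, respectively.

**Comparison with heuristics.** An interaction-free stretch of length $n$ has probability $e^{-\lambda n}$. Fermi's golden rule gives its central modes a decay rate of up to $e^{-\chi n}$. With these inputs and $\alpha<1$, the weak-link heuristics of [7, 8] predict $\mathcal C(t)\approx t^{2\alpha/(1+\alpha)}$ and a spreading time $\ell^{1/\alpha}$.

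Theorem 2 attains the second exponent. The fermionic exponent in Theorem 1 agrees with the first to leading order in $p$, whereas the exponent of [1] is then at least six times larger. We do not reach the predicted threshold $\alpha=1$ for $\mathcal C(t)$, and we prove no lower bound on $\mathcal C(t)$.

**Method.** As in [1], we move all currents onto rare interaction-free stretches. Every mode of such a stretch has amplitude at most about $e^{-\chi n/2}$ at one of the two ends. This gives the classical result (Sections 2–4).

For fermions we square this amplitude without using any information about the interacting regions. We prove a golden-rule inequality (Section 5) and verify its hypothesis by averaging over the potential (Section 6). It follows that the evolutions on the two sides of a stretch almost commute (Section 7). We then construct a strictly local, almost conserved modification of the charge (Section 8).

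**Conventions.** Fix an integer $K\ge2$ and put $\delta=1/K$. Constants $C,c>0$ depend only on the parameters of the model, never on $\delta$, $n$ or $L$. The integer $n$ is always large enough, depending on $\delta$. We put
$$D=\lceil e^{(\lambda+\delta)n}\rceil,\qquad T=e^{2\chi n},\qquad\sigma=e^{-\sqrt n},\qquad\kappa=e^{-n^{1/4}} .$$

## 2. Reduction to one interval

For fermions, an *observable* is a self-adjoint operator $F$ commuting with $N$, and $|F|_*=\|F\|_2$. For oscillators, an observable is a real quadratic form in $(q,p)$, and $|F|_*$ is the sum of the absolute values of its coefficients.

For observables $F_i$ with disjoint supports and real numbers $s_y$,
$$\operatorname{Var}\sum_iF_i\le C\sum_i|F_i|_*^2,\qquad\operatorname{Var}\sum_ys_ye_y\le C\sum_ys_y^2 .\tag{2.1}$$
For fermions this holds because the state is a product state. For oscillators, $H$ is uniformly convex, so the Brascamp–Lieb inequality [9] gives $\operatorname{Var}F\le C\langle|\nabla F|^2\rangle$. Each moment of $q_x$ and $p_x$ is bounded uniformly in $x$, $L$ and the disorder [1, Lemma 2], and (2.1) follows.

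Call an interval $\Lambda$ of $D$ sites *$\varepsilon$-insulating* if there are $x\in\Lambda$ and observables $u,f$ supported in $\Lambda$ such that, in every chain containing $\Lambda$,
$$j_x=\mathcal Lu+f,\qquad|u|_*\le\sqrt D,\qquad|f|_*\le\varepsilon .\tag{2.2}$$

**Proposition 3.** Let $\theta=1$ for oscillators and $\theta=2$ for fermions, and let $\varepsilon=e^{-(\theta\chi/2-C\delta)n}$. An interval $\Lambda$ of $D$ sites is $\varepsilon$-insulating on an event that has probability at least $1/2$ and depends only on the disorder in $\Lambda$.

*Proof of Theorem 1 from Proposition 3.* Tile $\mathbb N$ by intervals of length $D$, and keep those on which the translated event occurs. The waiting times $G_1,G_2,\dots$ between kept tiles are i.i.d. geometric variables with parameter at least $1/2$.

Let $x_1<\dots<x_M$ be the sites given by (2.2) in the kept tiles contained in $[1,L]$. Set $x_0=0$, $x_{M+1}=L$ and $l_i=x_i-x_{i-1}\le2DG_i$. For $x_{i-1}<x\le x_i$ we have $j_x=j_{x_i}+\mathcal L\sum_{x<y\le x_i}e_y$. Since $j_L=0$,
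$$\sum_xj_x=F+\mathcal LW,\qquad F=\sum_{i\le M}l_if_i,\qquad W=\sum_{i\le M}l_iu_i+\sum_ys_ye_y ,$$
where $0\le s_y\le l_i$ for $x_{i-1}<y\le x_i$.

Invariance of the state gives $\langle F\rangle=0$. Together with (2.1) it also gives
$$\Big\langle\Big(\int_0^t\sum_xj_x(s)\,ds\Big)^2\Big\rangle\le8\operatorname{Var}W+2t^2\operatorname{Var}F\le C(D^3+t^2D^2\varepsilon^2)\sum_{i\le L/D+1}G_i^3 .$$
By the strong law of large numbers, almost surely, for all large $n$ and all $t$,
$$\mathcal C(t)\le C(D^2+t^2D\varepsilon^2)\le e^{C\delta n}\big(e^{2\lambda n}+t^2e^{(\lambda-\theta\chi)n}\big).$$
Taking $n=\lceil2\log t/(\lambda+\theta\chi)\rceil$ gives the exponent $4\alpha/(\alpha+\theta)+C\delta$. Now let $K\to\infty$. ∎

## 3. One-particle estimates

Let $\varphi$ be the density of $v_x$, which is bounded and compactly supported. Let $h_I$ be the truncation of $h$ to an interval $I$. Besides (1.1) we use the following standard facts [10].

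- **Wegner and Minami estimates.** The number $\mathcal N(\mathcal J)$ of eigenvalues of $h_{[1,n]}$ in an interval $\mathcal J$ satisfies $\mathbb E\mathcal N(\mathcal J)\le Cn|\mathcal J|$ and $\mathbb P(\mathcal N(\mathcal J)\ge2)\le C(n|\mathcal J|)^2$.
- **Thouless formula.** The empirical eigenvalue distribution of $h_{[1,n]}$ converges weakly, almost surely, to a measure $\nu$ with bounded density, and $\chi(E)=\int\log|E-E'|\,\nu(dE')$.

For non-real $z$, Cramer's rule gives
$$\frac1{\det(z-h_{[1,n]})}=\sum_k\frac{\psi_k(1)\psi_k(n)}{z-E_k}.\tag{3.1}$$
By (1.1), the modulus of (3.1) is at most $Ce^{-n/\xi}/|\operatorname{Im}z|$ with probability at least $1/2$. Hence $\int\log|z-E'|\,\nu(dE')\ge1/\xi$. Letting $\operatorname{Im}z\to0$ gives $\chi\ge1/\xi$. The same argument applies to the Neumann boundary conditions used in [1], which change only two diagonal entries.

For $v\in\mathbb R^n$, let $E_1<\dots<E_n$ be the eigenvalues of $h_{[1,n]}$ and let $\psi_k$ be real normalized eigenvectors. Put
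$$a_k=\psi_k(1)>0,\qquad b_k=\psi_k(n).$$
The *centre* $y_k$ is the first site at which $|\psi_k|$ is maximal. Let $\varphi_\sigma$ be obtained by averaging $\varphi$ over the intervals of the grid $\sigma\mathbb Z$.

Let $\mathcal G$ be the set of $v\in\mathbb R^n$ with the following properties.

- **(G1)** $|E_j-E_k|\ge n^{-3}$ for $j\ne k$.
- **(G2)** $\sum_k|\psi_k(x)\psi_k(y)|\le n^3e^{-|x-y|/\xi}$ for all $x,y$.
- **(G3)** $|a_k|\le e^{\delta n-\chi y_k}$ and $|b_k|\le e^{\delta n-\chi(n-y_k)}$ for all $k$.
- **(G4)** $\prod_x\varphi(v_x)\le e^{\delta n}\prod_x\varphi_\sigma(v_x)$.

Note that (G2) implies
$$\psi_k(x)^2\le n^3e^{-|x-y_k|/\xi}.\tag{3.2}$$

**Lemma 4.** $\mathbb P(v\in\mathcal G)\to1$ as $n\to\infty$.

*Proof.* For (G1), cover the spectrum by $Cn^3$ overlapping intervals of length $2n^{-3}$ and use Minami's estimate. Property (G2) follows from (1.1) and Markov's inequality.

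For (G4), the inequality $\log(1+s)\le\sqrt s$ and Cauchy–Schwarz give
$$\mathbb E\log_+\frac{\varphi(v_1)}{\varphi_\sigma(v_1)}\le\|\varphi-\varphi_\sigma\|_1^{1/2}\Big(\int\frac{\varphi^2}{\varphi_\sigma}\Big)^{1/2}\le C\|\varphi-\varphi_\sigma\|_1^{1/2}\to0 .$$
Markov's inequality then gives (G4).

For (G3), fix a small $\eta>0$ and put $\log_\eta s=\log\max(|s|,\eta)$. Replacing $\log|\cdot|$ by $\log_\eta$ in the Thouless formula changes it by at most $C\eta$. By weak convergence, equicontinuity in $E$ and reflection symmetry, with probability tending to $1$,
$$\big|\operatorname{Tr}\log_\eta(E-h_I)-|I|\chi(E)\big|\le C\eta n\tag{3.3}$$
for all initial and final segments $I$ of $[1,n]$ and all $E$ in a compact interval containing the spectra.

The eigenvalue equation gives
$$\psi_k(y)=a_k\det(E_k-h_{[1,y-1]})=b_k\det(E_k-h_{[y+1,n]}).$$
Since $|\psi_k(y_k)|\ge n^{-1/2}$, (3.3) yields
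$$\log|a_k|\ge-\chi(E_k)y_k-C\eta n,\qquad\log|b_k|\ge-\chi(E_k)(n-y_k)-C\eta n .\tag{3.4}$$

Next we bound the product $a_kb_k$ from above. Changing one $v_x$ changes $\mathcal N(\mathcal J)$ by at most $1$. Apply Wegner's estimate and the bounded differences inequality to the $O(n^2)$ relevant intervals with endpoints in $n^{-1}\mathbb Z$. With probability tending to $1$, we get $\mathcal N(\mathcal J)\le Cn|\mathcal J|+2n^{2/3}$ for all intervals $\mathcal J$. With (G1), this gives
$$\sum_{j\ne k}\big(\log_\eta(E_k-E_j)-\log|E_k-E_j|\big)\le\int_{n^{-3}}^\eta\mathcal N([E_k-s,E_k+s])\,\frac{ds}s\le C\eta n .$$
Taking residues in (3.1) and using (3.3),
$$\log|a_kb_k|=-\sum_{j\ne k}\log|E_k-E_j|\le-\chi(E_k)n+C\eta n .$$
Subtract each inequality of (3.4), use $\chi(E_k)\ge\chi$, and choose $\eta$ with $C\eta\le\delta$. ∎

**Barriers.** Divide an interval of $D$ sites into $\lfloor D/(n+2)\rfloor$ disjoint *slots* of $n+2$ consecutive sites. The $n$ middle sites of a slot form a *barrier* if their potential belongs to $\mathcal G$ and $\zeta$ vanishes on the whole slot. These events are independent, and each has probability at least $\frac12e^{-\lambda(n+2)}$. Therefore
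$$\mathbb P(\text{the interval contains at least }n^2\text{ barriers})\to1 .\tag{3.5}$$

## 4. Proof of Proposition 3 for oscillators

We split the mode energies into a left and a right part, as in [1, 11]. Take a barrier and label its slot $0,\dots,n+1$. Put
$$Q_k=\sum_x\psi_k(x)q_x,\qquad P_k=\sum_x\psi_k(x)p_x,\qquad\mathcal E_k=\tfrac12(P_k^2-g_0E_kQ_k^2).$$
The equations of motion give $\mathcal LQ_k=P_k$ and $\mathcal LP_k=g_0(E_kQ_k+a_kq_0+b_kq_{n+1})$. Hence
$$\mathcal L\mathcal E_k=g_0P_k(a_kq_0+b_kq_{n+1}).$$
The current entering the barrier is $j_0=g_0p_1(q_0-q_1)$, and $p_1=\sum_ka_kP_k$. So $j_0=\mathcal Lu+f$ with
$$u=\sum_{y_k\le n/2}\mathcal E_k-\tfrac12g_0q_1^2,\qquad f=g_0q_0\sum_{y_k>n/2}a_kP_k-g_0q_{n+1}\sum_{y_k\le n/2}b_kP_k .$$
We have $|u|_*\le Cn^2\le\sqrt D$, and (G3) gives $|f|_*\le Cn^2e^{\delta n-\chi n/2}$. Now use (3.5). ∎

## 5. A golden-rule inequality

From now on we consider fermions, and we rescale time so that $J=1$.

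An operator $X$ has *charge* $r$ if $[N,X]=rX$, and it is *neutral* if $r=0$. For a subspace $\mathcal K$ of the one-particle space, $\mathfrak A(\mathcal K)$ is the algebra generated by its creation and annihilation operators. We write $|X|^2=X^*X$ and use the following elementary facts.

- If $Y$ is neutral, then $\langle XY\rangle=\langle YX\rangle$. Hence left and right multiplication by $Y$ have norm at most $\|Y\|$ for the inner product $(X,X')=\langle X^*X'\rangle$. If $Y$ is also self-adjoint, so is $[Y,\cdot\,]$.
- If $X$ has charge $r$, then $\rho^sX=e^{-\mu rs}X\rho^s$ and $\|X^*\|_2^2\le e^{|\mu r|}\|X\|_2^2$.
- If $\mathcal K\perp\mathcal K'$, then neutral operators $X\in\mathfrak A(\mathcal K)$ and $Y\in\mathfrak A(\mathcal K')$ commute, and $\langle XY\rangle=\langle X\rangle\langle Y\rangle$.

The next lemma says that first-order perturbation theory controls the full evolution. It will be essential that the majorant $\Theta$ does not involve $\mathcal K'$. The dyadic treatment of iterated integrals follows an idea of Christ and Kiselev [12].

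**Lemma 5.** Let $\mathcal K\perp\mathcal K'$, and let $V(t)=\sum_{k=1}^mF_kZ_k(t)$ be self-adjoint, with $m\le2n$. Assume that $F_k\in\mathfrak A(\mathcal K')$ is a contraction of charge $\pm1$, and that $Z_k(t)\in\mathfrak A(\mathcal K)$ is a contraction of the opposite charge, continuous in $t$. Suppose that $\Gamma\ge1/T$ and
$$\Big\|\int_IZ_k(t)\,dt\Big\|_2^2\le\Gamma|I|\qquad\text{for all $k$ and all intervals with }|I|\le T .$$
Let $U$ be the propagator of $V$ over an interval $I$ with $|I|\le T$. Then there is a neutral $\Theta\in\mathfrak A(\mathcal K)$ with
$$|U-1|^2=|U^*-1|^2\le\Theta,\qquad\langle\Theta\rangle\le e^{C\delta n}\,\Gamma|I| .$$

*Proof.* **Step 1: Schatten inequalities.** For an operator $X$ from Fock space $\mathcal F$ to a Hilbert space, and an integer $l\ge1$, put
$$[X]_l=\operatorname{Tr}|X\rho^{l/2}|^{2/l}.$$
This equals $\langle|X|^{2/l}\rangle$ when $|X|$ is neutral. It does not increase when $X$ is multiplied on the left by a contraction.

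For $l\ge2$ it is subadditive, since $\operatorname{Tr}|X+Y|^s\le\operatorname{Tr}|X|^s+\operatorname{Tr}|Y|^s$ for $0<s\le1$ [13]. If $l=l'+l''\le K$ and $Y$ has charge of modulus at most $K$, Hölder's inequality gives
$$[XY]_l\le C_K[X]_{l'}^{l'/l}[Y]_{l''}^{l''/l}.\tag{5.1}$$

**Step 2: iterated integrals.** For a word $w=(k_1,\dots,k_l)$, set
$$S_w(I)=\int_{t_1>\dots>t_l,\ t_j\in I}Z_{k_1}(t_1)\cdots Z_{k_l}(t_l),\qquad S_\emptyset=1 .$$
Define $R_w(I):\mathcal F\to L^2(\mathbb R;\mathcal F)$ by
$$(R_w(I)\psi)(t)=T^{-1/2}\,1_I(t)\,S_w(I\cap(-\infty,t])\,\psi .$$
We claim that, for $1\le l=|w|\le K$ and $|I|\le T$,
$$[S_w(I)]_l+[R_w(I)]_l\le C_K(\log T)^{2l}\,\Gamma|I| .\tag{5.2}$$

For $l=1$ this follows from the hypothesis. If $|I|\le1/T$, both operators have norm at most $|I|^l$, so each term is at most $|I|^2\le\Gamma|I|$.

Let $l\ge2$, and split $I$ into its earlier and later halves $I_-$ and $I_+$. Then
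$$S_w(I)=\sum_{w=w'w''}S_{w'}(I_+)S_{w''}(I_-),\qquad R_w(I)=R_w(I_-)+\sum_{w=w'w''}R_{w'}(I_+)S_{w''}(I_-).$$
By subadditivity, (5.1) and induction on $l$,
$$[S_w(I)]_l\le[S_w(I_-)]_l+[S_w(I_+)]_l+C_K(\log T)^{2l-2}\Gamma|I| .$$
Iterating this $O(\log T)$ times, down to length $1/T$, gives $[S_w(I)]_l\le C_K(\log T)^{2l-1}\Gamma|I|$.

Since $\|R_\emptyset(I_+)\|\le1$, the quantity $[R_w(I)]_l$ obeys the same recursion with $2l-1$ in place of $2l-2$. This proves (5.2).

**Step 3: the majorant.** Write $I=[s,t]$. Let $D_l(t')$ be the term of order $l$ in the Dyson series on $[s,t']$. Then
$$U-1=\sum_{l=1}^KD_l(t)-\mathrm i\int_s^tU(t,t')V(t')D_K(t')\,dt' .$$
Every $F_k$ anticommutes with every $Z_j(t)$. Hence $D_l(t')=\sum_{|w|=l}F_wS_w([s,t'])$ for some contractions $F_w$. For every vector $\psi$, therefore,
$$\|(U-1)\psi\|\le\sum_{1\le|w|\le K}\|S_w(I)\psi\|+mT\sum_{|w|=K}\|R_w(I)\psi\| .$$
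With $M=(K+1)m^K$, Cauchy–Schwarz gives
$$|U-1|^2\le\Xi:=M\sum_{1\le|w|\le K}|S_w(I)|^2+Mm^2T^2\sum_{|w|=K}|R_w(I)|^2 .$$
The operator $\Xi$ is neutral and belongs to $\mathfrak A(\mathcal K)$.

The function $\phi(x)=x/(1+x)$ is operator monotone, and $|U-1|^2\le4$. Thus
$$|U-1|^2\le5\phi(|U-1|^2)\le5\phi(\Xi)=:\Theta .$$
For neutral $X,Y\ge0$ we have $\langle\phi(X+Y)\rangle\le\langle\phi(X)\rangle+\langle\phi(Y)\rangle$, because $\langle X(1+X+Y)^{-1}\rangle\le\langle X(1+X)^{-1}\rangle$. Also $\phi(x)\le x^{1/l}$ for every $l\ge1$. Apply this to each term of $\Xi$ with $l=|w|$, and use (5.2):
$$\langle\Theta\rangle\le n^{C_K}\,T^{2/K}\,\Gamma|I| .$$
Finally, $T^{2/K}=e^{4\chi\delta n}$. ∎

## 6. Averaging over the potential

To apply Lemma 5, we must show that a reservoir rarely resonates with a mode deep inside a barrier. The reservoir is coupled to the shallower modes, and their energies depend on the same random variables. We therefore look for directions in $\mathbb R^n$ that move one deep energy faster than all the shallow data together.

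Call $A\subset\{1,\dots,n\}$ *closed at $v$* if, for every $k\notin A$, there is a unit vector $z\in\mathbb R^n$ such that, at $v$,
$$\partial_zE_k\ge2\kappa+4\sum_{j\in A}\big(|\partial_zE_j|+|\partial_za_j|\big).\tag{6.1}$$
The empty set is closed: take $z=n^{-1/2}(1,\dots,1)$.

**Lemma 6.** For $v\in\mathcal G$ and $0\le y\le n$, there is a set $A$, closed at $v$, with
$$\{j:y_j\le y\}\subset A\subset\{j:y_j\le y+n^{2/3}\}.$$

*Proof.* We use a determinant as a potential function, a device familiar from the analysis of ridge regression.

The gradient of $E_j$ is $\pi_j=(\psi_j(x)^2)_x$. The matrix $(\pi_j(x))$ is doubly stochastic, so it has norm $1$. By (3.2), $\pi_j(y_j)\ge1/\ell$ with $\ell=C\log n$. In particular, each site is the centre of at most $\ell$ modes.

Put $m=n^{1/3}$ and $\hat\pi_j=\pi_j1_{\{x>y+m\}}$. Define
$$G_A=1+\kappa^{-2}\sum_{j\in A}\hat\pi_j\hat\pi_j^{\mathsf T},\qquad r_k(A)=\kappa^{-2}\,\hat\pi_k^{\mathsf T}G_A^{-1}\hat\pi_k .$$
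Start from $A=\{j:y_j\le y\}$, for which $\log\det G_A\le1$ by (3.2). As long as some $k\notin A$ has $r_k(A)\le16n$, add one such $k$ to $A$. Each step multiplies $\det G_A$ by $1+r_k(A)\le17n$.

*Few distant modes are added.* Let $s$ be the number of added modes with centre beyond $y+m$. There are at most $s+\ell(m+1)$ steps in total.

The eigenvalues of $\sum_{j\in A}\hat\pi_j\hat\pi_j^{\mathsf T}$ lie in $[0,1]$, and on that interval $\log(1+\kappa^{-2}x)\ge x\log\kappa^{-2}$. For the final set $A$ we get
$$\frac{2n^{1/4}s}{\ell^2}\le2n^{1/4}\sum_{j\in A}|\hat\pi_j|^2\le\log\det G_A\le1+\big(s+\ell(m+1)\big)\log(17n).$$
Hence $s\le n^{1/6}$.

*No step jumps far.* Suppose that $y_k$ exceeds both $y$ and all centres in the current set $A$ by more than $m$. Then $G_A(y_k,y_k)\le2$ by (3.2). By Cauchy–Schwarz,
$$r_k(A)\ge\frac{\kappa^{-2}\pi_k(y_k)^2}{G_A(y_k,y_k)}\ge\frac{\kappa^{-2}}{2\ell^2}>16n,$$
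so $k$ is not added at this step. All centres in the final set are therefore at most $y+(s+1)m\le y+n^{2/3}$.

*The final set is closed.* Let $k\notin A$, so that $r=r_k(A)>16n$. The vector $w=\kappa^{-2}G_A^{-1}\hat\pi_k$ is supported in $\{x>y+m\}$ and satisfies
$$w\cdot\pi_k=r=\kappa^2|w|^2+\sum_{j\in A}(w\cdot\pi_j)^2 .$$
By Cauchy–Schwarz, $\kappa|w|+\sum_{j\in A}|w\cdot\pi_j|\le\sqrt{nr}\le r/4$. With $z=w/|w|$, this reads
$$\partial_zE_k\ge4\kappa+4\sum_{j\in A}|\partial_zE_j| .$$
Finally, by (G1) and (G2),
$$\Big|\frac{\partial a_j}{\partial v_x}\Big|=\Big|\sum_{i\ne j}\frac{\psi_i(1)\psi_i(x)\psi_j(x)}{E_j-E_i}\Big|\le n^6e^{-(x-1)/\xi}.$$
Since $z$ is supported in $\{x>m\}$, we get $4\sum_j|\partial_za_j|\le2\kappa$. This proves (6.1). ∎

Label the sites of a barrier by $B=\{1,\dots,n\}$. A *left reservoir* is any neutral self-adjoint operator $H_-$ on finitely many sites $x\le0$. A *right reservoir* $H_+$ is defined in the same way on sites $x\ge n+1$. Reservoirs do not depend on $v$, and all bounds below are uniform in them.

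For $k\notin A$ and $\eta>0$, define
$$\mathsf T(v)=E_k+\Big[H_-+\sum_{j\in A}\big(E_jc_j^*c_j+a_j(c_0^*c_j+c_j^*c_0)\big),\ \cdot\ \Big],$$
$$\Phi_{A,k,\eta}(v)=\Big(c_0,\frac\eta{\mathsf T(v)^2+\eta^2}\,c_0\Big).$$
Thus $\mathsf T(v)$ is a self-adjoint operator on the space of operators, and it depends on $v$ only through the numbers $E_k$, $E_j$ and $a_j$. The next lemma is a form of spectral averaging; compare [14].

**Lemma 7.** Let $Q$ be a cube of side $\sigma$ containing a point $v^*\in\mathcal G$. If $A$ is closed at $v^*$ and $k\notin A$, then for all $\eta>0$,
$$\frac1{|Q|}\int_Q\Phi_{A,k,\eta}(v)\,dv\le e^{2\sqrt n}.$$

*Proof.* By (G1) and analytic perturbation theory, $E_j-E_j(v^*)$ and $\psi_j$ extend analytically to the complex polydisc $\|v-v^*\|_\infty<cn^{-3}$, with norms at most $2$ there.

Let $z$ be as in (6.1) at $v^*$, and let $v^0\in Q$. Write $\mathsf T(s)=\mathsf T(v^0+sz)$ for complex $|s|\le s_0:=2\sqrt n\,\sigma$. Cauchy's estimates give
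$$\|\mathsf T'(s)-\partial_zE_k(v^*)\|\le2\sum_{j\in A}\big(|\partial_zE_j(v^*)|+|\partial_za_j(v^*)|\big)+Cn^8\sigma .$$
By (6.1), $\operatorname{Re}\mathsf T'(s)\ge\kappa$. Integrating vertically from the real axis gives $\operatorname{Im}\mathsf T(s)\ge\kappa\operatorname{Im}s$ for $\operatorname{Im}s\ge0$.

So $F(s)=(c_0,(\mathsf T(s)+\mathrm i\eta)^{-1}c_0)$ is analytic on the closed upper half-disc, and $|F(s)|\le1/(\kappa\operatorname{Im}s)$. On the real diameter, $-\operatorname{Im}F=\Phi_{A,k,\eta}$. On the semicircle, $|s_0^2-s^2|=2s_0\operatorname{Im}s$. Cauchy's theorem therefore gives
$$\int_{-s_0}^{s_0}(s_0^2-s^2)\,\Phi_{A,k,\eta}(v^0+sz)\,ds\le\frac{2\pi s_0^2}\kappa .$$
Every chord of $Q$ has length at most $s_0/2$. Hence the integral of $\Phi_{A,k,\eta}$ over any chord parallel to $z$ is at most $9/\kappa$.

The projection of $Q$ on $z^\perp$ has volume at most $\sqrt n\,\sigma^{n-1}$. The average over $Q$ is thus at most $9\sqrt n/(\kappa\sigma)\le e^{2\sqrt n}$. ∎

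## 7. The two sides of a barrier almost commute

Put $d_k=\sum_x\psi_k(x)c_x$, so that the barrier Hamiltonian is $H_B=\sum_kE_kd_k^*d_k$. Let
$$V_-=c_0^*c_1+c_1^*c_0,\qquad V_+=c_n^*c_{n+1}+c_{n+1}^*c_n .$$
For $I=[s,t]$, define
$$U_\pm(I)=e^{\mathrm itH_B}\,e^{-\mathrm i(t-s)(H_B+H_\pm+V_\pm)}\,e^{-\mathrm isH_B}.$$

**Proposition 8.** Fix any two reservoirs. For all $v\in\mathcal G$ outside a set of probability at most $e^{-\delta n}$,
$$\|[U_-(I),U_+(I')]\|_2\le\varepsilon_0\tau,\qquad\varepsilon_0=e^{-(\chi-C\delta)n},\tag{7.1}$$
for all intervals with $|I|=|I'|=\tau\le T$.

*Proof.* **Step 1: sets of modes.** In each cube $Q$ of the grid $\sigma\mathbb Z^n$ that meets $\mathcal G$, choose a point $v^*\in Q\cap\mathcal G$, with centres $y_j^*$. For $1\le i<K$, Lemma 6 and its mirror image give sets with
$$\{j:y_j^*\le(i-\tfrac12)\delta n\}\subset A_i^-\subset\{j:y_j^*\le i\delta n\},$$
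$$\{j:y_j^*\ge(i+\tfrac12)\delta n\}\subset A_i^+\subset\{j:y_j^*>i\delta n\}.$$
The sets $A_i^-$ are closed at $v^*$. The sets $A_i^+$ are closed in the mirrored sense, with $b_j$ in place of $a_j$. Put $A_0^-=A_K^+=\emptyset$ and $A_K^-=\{1,\dots,n\}$.

For $v\in Q\cap\mathcal G$, the eigenvectors differ from those at $v^*$ by at most $Cn^3\sigma$. So (3.2) gives $|y_k-y_k^*|\le C\log n$, and (G3) gives
$$|a_k|\le e^{C\delta n-\chi i\delta n}\quad(k\notin A_i^-),\qquad|b_k|\le e^{C\delta n-\chi(1-i\delta)n}\quad(k\notin A_i^+).\tag{7.2}$$

Consider the quantities $\Phi_{A_i^-,k,\eta}$ and their mirror images, for all $i$ and $k$ and all powers of two $\eta\in[1/(2T),1]$. There are $O(Kn^2)$ of them. By (G4) and Lemma 7, the expectation of $1_{\mathcal G}$ times their sum is at most $e^{2\delta n}$. Outside a set of probability $e^{-\delta n}$, they are therefore all at most $e^{3\delta n}$. Fix such a $v\in\mathcal G$.

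**Step 2: detaching deep modes.** We have $V_-=\sum_ka_k(c_0^*d_k+d_k^*c_0)$. Let $V_-^i$ be the part of this sum with $k\in A_i^-$, and define $U_-^i(I)$ by using $V_-^i$ in place of $V_-$. Then $U_-^i(I)\in\mathfrak A(\mathcal K_i^-)$, where $\mathcal K_i^-$ is spanned by the sites $x\le0$ and the modes in $A_i^-$. Define $U_+^i$ and $\mathcal K_i^+$ in the same way.

In the interaction picture with respect to $H_B+H_-+V_-^i$, the remaining coupling is
$$V(t)=\sum_{k\notin A_i^-}\big(d_k^*Z_k(t)-d_kZ_k(t)^*\big),\qquad Z_k(t)\in\mathfrak A(\mathcal K_i^-).$$
The change of basis $d_j\mapsto c_j$ preserves the state and takes $Z_k(t)$ to $a_ke^{\mathrm it\mathsf T}c_0$.

For $1\le|I|\le T$, choose a power of two $\eta$ between $1/(2|I|)$ and $1/|I|$. For real $x$,
$$\Big|\int_Ie^{\mathrm itx}dt\Big|^2\le\frac5{x^2+|I|^{-2}}\le10|I|\,\frac\eta{x^2+\eta^2}.$$
By the spectral theorem, $\|\int_IZ_k\|_2^2\le10a_k^2e^{3\delta n}|I|$. This bound is trivial for $|I|\le1$. It also holds for $Z_k^*$, with an extra factor $e^{|\mu|}$.

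By (7.2), Lemma 5 applies with $\Gamma=e^{C\delta n-2\chi i\delta n}\ge1/T$. If $U$ is the propagator of $V$ over $I$, then
$$U_-(I)-U_-^i(I)=P(U-1)P'$$
with neutral unitaries $P,P'\in\mathfrak A(\mathcal K_i^-)$.

Say that $\Theta$ *dominates* $X$ if $X^*X\le\Theta$ and $XX^*\le\Theta$. Conjugate the majorant of Lemma 5 by $P$ and by $P'^*$, and add the results. We find that $U_-(I)-U_-^i(I)$ is dominated by a neutral $\Theta_i^-\in\mathfrak A(\mathcal K_i^-)$. Likewise, $U_+(I')-U_+^i(I')$ is dominated by a neutral $\Theta_i^+\in\mathfrak A(\mathcal K_i^+)$. These operators satisfy
$$\langle\Theta_i^-\rangle\le e^{C\delta n-2\chi i\delta n}\tau,\qquad\langle\Theta_i^+\rangle\le e^{C\delta n-2\chi(1-i\delta)n}\tau .\tag{7.3}$$
Since $U_-^K=U_-$, we can take $\Theta_K^-=0$.

**Step 3: multiplying the two bounds.** For $1\le i\le K$, put
$$X_i=U_-^i(I)-U_-^{i-1}(I),\qquad Y_i=U_+(I')-U_+^i(I').$$
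Both $\mathcal K_{i-1}^-$ and $\mathcal K_i^-$ are orthogonal to $\mathcal K_i^+$, so $X_i$ commutes with $U_+^i(I')$. Also, $U_-^0(I)$ commutes with $U_+(I')$. Therefore
$$[U_-(I),U_+(I')]=\sum_{i=1}^K[X_i,Y_i].$$
The operator $X_i$ is dominated by $\Theta=2\Theta_{i-1}^-+2\Theta_i^-$. Cyclicity, the product property of the state and (7.3) give
$$\|X_iY_i\|_2^2=\langle X_i^*X_i\,Y_iY_i^*\rangle\le\langle\Theta\,\Theta_i^+\rangle=\langle\Theta\rangle\langle\Theta_i^+\rangle\le e^{C\delta n-2\chi n}\tau^2 .$$
The same bound holds for $Y_iX_i$. Summing over $i$ proves (7.1). ∎

## 8. Proof of Proposition 3 for fermions

Put $M=\lceil\log_2(D^3T^2)\rceil$ and $R=2M+1$. Both are $O(n)$.

**Step 1: the event.** By (3.5), with probability tending to $1$ the interval $\Lambda$ contains at least $2R+1$ barriers. Call the first $2R+1$ of them $B_{-R},\dots,B_R$.

For $-R<i\le R$, let $H_i$ be the sum of all terms of $H$ that touch a site strictly between $B_{i-1}$ and $B_i$. Let $H_{\rm b}=\sum_iH_{B_i}$. Let $H_{\rm e}$ and $H_{\rm o}$ be the sums of $H_i$ over even and odd $i$. Then
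$$H'=H_{\rm b}+H_{\rm e}+H_{\rm o}$$
is the restriction of $H$ to the smallest interval $\Lambda'$ containing these barriers.

For $I=[s,t]$, put
$$U_i(I)=e^{\mathrm itH_{\rm b}}e^{-\mathrm i(t-s)(H_{\rm b}+H_i)}e^{-\mathrm isH_{\rm b}} .$$
This neutral unitary is supported on $B_{i-1}$, $B_i$ and the sites between them. Hence $U_i$ and $U_j$ commute when $|i-j|\ge2$.

At an inner barrier $B_i$, take the reservoirs
$$H_-=H_{B_{i-1}}+H_i-V_-,\qquad H_+=H_{B_{i+1}}+H_{i+1}-V_+ .$$
Then $U_i$ differs from $U_-$ by neutral unitary factors on $B_{i-1}$, and $U_{i+1}$ differs from $U_+$ by such factors on $B_{i+1}$. These factors do not change the norm of the commutator.

Condition on which slots contain barriers, on $\zeta$, and on the potential outside $B_i$. This fixes the reservoirs, and the potential in $B_i$ then has law $\mathbb P(\,\cdot\mid\mathcal G)$. By Proposition 8 and a union bound, with probability at least $1-o(1)-4Re^{-\delta n}\ge1/2$ the barriers exist and
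$$\|[U_i(I),U_{i+1}(I')]\|_2\le\varepsilon_0\tau\qquad(|i|<R,\ |I|=|I'|=\tau\le T).\tag{8.1}$$
This event depends only on the disorder in $\Lambda$. We now work on it.

**Step 2: a two-layer circuit.** Define
$$W_\tau=e^{-\mathrm i\tau(H_{\rm b}+H_{\rm e})}e^{\mathrm i\tau H_{\rm b}}e^{-\mathrm i\tau(H_{\rm b}+H_{\rm o})},\qquad\mathcal A_\tau X=W_\tau^*XW_\tau .$$
Let $U_{\rm e}$ and $U_{\rm o}$ be the products of the $U_i$ over even and odd $i$. With $I_1=[0,\tau]$ and $I_2=[\tau,2\tau]$,
$$\begin{aligned}W_\tau&=e^{-\mathrm i\tau H_{\rm b}}\,U_{\rm e}(I_1)U_{\rm o}(I_1),\\W_\tau^2&=e^{-2\mathrm i\tau H_{\rm b}}\,U_{\rm e}(I_2)U_{\rm o}(I_2)U_{\rm e}(I_1)U_{\rm o}(I_1),\\W_{2\tau}&=e^{-2\mathrm i\tau H_{\rm b}}\,U_{\rm e}(I_2)U_{\rm e}(I_1)U_{\rm o}(I_2)U_{\rm o}(I_1).\end{aligned}$$
The last two expressions differ by exchanging the middle factors. This exchanges fewer than $2R$ pairs of neighbouring $U_i$. By (8.1),
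$$\|W_\tau^2-W_{2\tau}\|_2\le2R\varepsilon_0\tau\qquad(\tau\le T).\tag{8.2}$$
With $Z=W_\tau^2W_{2\tau}^*$, every neutral $X$ satisfies
$$\|(\mathcal A_\tau^2-\mathcal A_{2\tau})X\|_2=\|[X,Z-1]\|_2\le2\|X\|\cdot2R\varepsilon_0\tau .\tag{8.3}$$

Let $x=\max B_0$, and let $Y_0$ be the number of particles on the sites of $\Lambda'$ up to $x$. Then $\mathrm i[H',Y_0]=-j_x$.

The only factor of $W_\tau$ that does not commute with $Y_0$ is $U_1$. It commutes with $Y_0-N_{B_0}$, where $N_{B_0}$ counts the particles in $B_0$. Hence
$$\mathcal A_\tau Y_0-Y_0=U_1^*N_{B_0}U_1-N_{B_0},\qquad\|\mathcal A_\tau Y_0-Y_0\|\le n .\tag{8.4}$$
For the same reason, $W_\tau$ changes the value of $Y_0$ by at most $n$, so $Z$ changes it by at most $3n$. The blocks of $Z-1$ between the eigenspaces of $Y_0$ are mutually orthogonal for $(\cdot,\cdot)$. Therefore
$$\|(\mathcal A_\tau^2-\mathcal A_{2\tau})Y_0\|_2=\|[Y_0,Z-1]\|_2\le3n\cdot2R\varepsilon_0\tau .\tag{8.5}$$

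**Step 3: averaging from long times down to short times.** Put $\tau_l=2^{-l}T$. Define
$$Y_l=\tfrac12\big(Y_{l-1}+\mathcal A_{\tau_l}Y_{l-1}\big)\qquad(1\le l\le M),$$
$$u_l=Y_l-Y_0,\qquad\Delta_l=\frac{\mathcal A_{\tau_l}Y_l-Y_l}{\tau_l}\qquad(0\le l\le M).$$
Then
$$u_l=\tfrac12(u_{l-1}+\mathcal A_{\tau_l}u_{l-1})+\tfrac12(\mathcal A_{\tau_l}Y_0-Y_0),$$
so (8.4) gives $\|u_l\|\le ln$.

Consider an operator supported in the interval spanned by two barriers. Conjugation by $e^{-\mathrm i\tau H_{\rm b}}$ preserves this support. Each of the layers $U_{\rm e}$ and $U_{\rm o}$ extends it by at most one barrier on each side. So $u_l$ is supported in the interval spanned by $B_{-2l}$ and $B_{2l}$. Since $2M<R$, we have $\mathcal Lu_M=\mathrm i[H',u_M]$.

The definition of $Y_l$ gives $\Delta_l=(\mathcal A_{\tau_l}^2Y_{l-1}-Y_{l-1})/(2\tau_l)$, and hence
$$\Delta_l-\Delta_{l-1}=\frac{(\mathcal A_{\tau_l}^2-\mathcal A_{2\tau_l})(Y_0+u_{l-1})}{2\tau_l}.$$
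By (8.3) and (8.5), $\|\Delta_l-\Delta_{l-1}\|_2\le(3n+2Mn)R\varepsilon_0$. By (8.4), $\|\Delta_0\|\le n/T\le n\varepsilon_0$. Summing over $l$ gives
$$\|\Delta_M\|_2\le Cn^4\varepsilon_0 .$$

Finally, $\frac d{d\tau}W_\tau|_{\tau=0}=-\mathrm iH'$. The operators $H_{\rm b},H_{\rm e},H_{\rm o}$ have norm at most $CD$, and $\|Y_M\|\le\|Y_0\|\le D$. Taylor's theorem gives
$$\|\Delta_M-\mathrm i[H',Y_M]\|\le CD^3\tau_M\le C/T .$$
Set $u=u_M$ and $f=-\mathrm i[H',Y_M]$. These are observables supported in $\Lambda$, and
$$j_x=\mathcal Lu+f,\qquad\|u\|_2\le Mn\le\sqrt D,\qquad\|f\|_2\le Cn^4\varepsilon_0 .$$
This proves Proposition 3 for fermions and completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 2

Choose the largest $n$ with $D\le\ell$. With probability tending to $1$, $\Lambda$ contains a barrier. Let $B$ be the first one. Take as reservoirs the whole Hamiltonian to its left and the whole Hamiltonian to its right. By the conditioning argument of Section 8, (7.1) holds with probability tending to $1$, uniformly in $L$ and $\Lambda$.

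Put $W_\tau=e^{-\mathrm i\tau H_B}U_+([0,\tau])U_-([0,\tau])$. We have
$$[U_-,U_+]=[U_--U_-^0,\ U_+-U_+^K],$$
and by Duhamel's formula each of the two differences has norm at most $\tau$. Arguing as for (8.2),
$$\|W_\tau^2-W_{2\tau}\|_2\le\min(\varepsilon_0\tau,2\tau^2)\qquad(\tau\le T).$$
By the Trotter formula, $(W_{t/2^l})^{2^l}\to e^{-\mathrm itH}$ as $l\to\infty$. For $t\le T$, telescoping gives
$$\|e^{-\mathrm itH}-W_t\|_2\le\sum_{l\ge1}t\min(\varepsilon_0,2^{-l}t)\le Cn\varepsilon_0t .$$
The operator $W_t^*XW_t=U_-^*XU_-$ commutes with $Y$. Hence
$$\|[X(t),Y]\|_2\le Cn\varepsilon_0t\,\|X\|\,\|Y\| .$$
For $t>T$ this bound is trivial, since then $\varepsilon_0t\ge2$. Finally, $\varepsilon_0\le C\ell^{-(\chi-C\delta)/(\lambda+\delta)}$, and the theorem follows by taking $\delta$ small. ∎
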